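\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hs}{\mathcal{H}}
\newcommand{\rls}{\mathbb{R}}
\newcommand{\hm}{d_{\mathrm{H}}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Asymptotically optimal retractions]{Asymptotically optimal Lipschitz retractions in Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(n)$ be the space of nonempty subsets of a metric space $X$ with at most $n$ points, under the Hausdorff metric. For a Hadamard space $X$, Ba\v{c}\'ak and Kovalev constructed a retraction $X(n)\to X(n-1)$ with Lipschitz constant $O(n^2)$, and Kovalev recently lowered this to $O(n\log n)$. We construct one with Lipschitz constant $n+\sqrt n+5$. No constant below $n-1$ is possible for $n\ge4$ unless $X$ is a point, so the optimal constant is asymptotic to $n$ in every nontrivial Hadamard space. For complete $\rls$-trees and other injective spaces we show that it equals $n$ when $n\ge4$ is even. We also obtain the optimal order of growth in all normed spaces and complete Busemann spaces.
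\end{abstract}

\maketitle

\section{Introduction}
The nonempty subsets of a metric space $(X,d)$ with at most $n$ elements form the \emph{finite subset space} $X(n)$, which carries the Hausdorff metric $\hm$. For $n\ge2$ it contains $X(n-1)$, and we write $\Lambda_n(X)$ for the infimum of the Lipschitz constants of retractions $r\colon X(n)\to X(n-1)$.

L.~Kovalev \cite{kov16} proved that $\Lambda_n(X)\le\max(n^{3/2},2n-1)$ for Hilbert spaces. M.~Ba\v{c}\'ak and L.~Kovalev \cite{bk} treated all Hadamard spaces, with the bound $\max(4n^{3/2}+1,2n^2+n^{1/2})$, and asked whether it can be improved. E.~Akofor and L.~Kovalev \cite{ak} showed that $\Lambda_n(X)\ge n-3$ in every Hadamard or normed space with more than one point. The best asymptotic upper bound so far is $1+48n\log(n+1)$. It is due to Kovalev \cite{kov26} and holds in all spaces with a contracting barycenter map, among them Hadamard spaces, normed spaces and complete Busemann spaces. The same paper gives the bound $2n-1$ for injective spaces. Our main result (Theorem~\ref{thm:main}), together with Theorem~\ref{thm:lower}, says that every Hadamard space $\hs$ with more than one point satisfies
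\begin{equation*}
 n-1\le\Lambda_n(\hs)\le n+\sqrt n+5,\qquad n\ge4.
\end{equation*}
In particular $\Lambda_n(\hs)/n\to1$. Both the linear order and the leading coefficient are new even for infinite-dimensional Hilbert spaces.

We use the same gradient flow as \cite{kov16,bk}, namely that of the sum of pairwise distances. Those papers stop the flow at the first collision. We let it run for a possibly longer time that depends on the initial points in a $1$-Lipschitz way; a time of this kind is used in \cite{kov26} for a proximal map on the real line. This already gives the constant $2n-1$. The main work is to remove the factor $2$, which comes from nearby sets whose points cannot be matched one to one. For such sets we compare the two flows by a maximum principle. They can separate quickly only where many points are concentrated, and our stopping time is chosen to rule this out.

Finally, we settle the analogous problem more precisely in one class of spaces and less precisely in a wider one. For injective spaces the bound $2n-1$ drops to $n$, which is the exact value for even $n\ge4$ (Theorem~\ref{thm:inj}). For spaces with a contracting barycenter map the bound $1+48n\log(n+1)$ drops to $24n+1$ (Theorem~\ref{thm:bar}). We do not determine the exact value of $\Lambda_n(\hs)$ for a general Hadamard space.

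\section{Preliminaries}
This section collects the standard facts that we need; see \cite{bacak,bh} for background.

A \emph{Hadamard space} $(\hs,d)$ is a complete geodesic space in which
\begin{equation}\label{eq:cat}
 d(z,x_t)^2\le(1-t)d(z,x_0)^2+t\,d(z,x_1)^2-t(1-t)d(x_0,x_1)^2
\end{equation}
for every $z\in\hs$ and every geodesic $(x_t)_{t\in[0,1]}$. Every continuous convex function on $\hs$ that tends to infinity at infinity has a minimizer.

For $p,q,z\in\hs$ with $p\ne q$, put
\begin{equation*}
 c(p;q,z):=\frac{d(p,q)^2+d(p,z)^2-d(q,z)^2}{2\,d(p,q)\,d(p,z)}\quad\text{if }z\ne p,\qquad c(p;q,p):=0.
\end{equation*}
For $z\neq p$ this is the cosine of the angle at $p$ in the Euclidean comparison triangle. Plane geometry gives
\begin{align}
 c(p;q,z)+c(q;p,z)&\ge0,\label{eq:cos0}\\
 c(p;q,z)+c(q;p,z)&\ge1&&\text{if }d(p,z),d(q,z)\le d(p,q),\label{eq:cos1}\\
 c(p;q,z)+c(q;p,z)+c(z;p,q)&\ge1&&\text{if $p,q,z$ are distinct.}\label{eq:cos3}
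\end{align}
Quadruples can also be compared with planar ones.

\begin{thm}\label{thm:four}
For every quadrilateral in $\hs$, possibly degenerate, there is a quadrilateral in $\rls^2$ with the same four side lengths whose diagonals are at least as long as the corresponding diagonals in $\hs$.
\end{thm}
\begin{proof} See \cite[Proposition II.1.11]{bh}.\end{proof}

Let $f\colon\hs\to\rls$ be convex and Lipschitz. Its \emph{gradient flow semigroup} is $S_tx:=\lim_{k\to\infty}(J_{t/k})^kx$, where $J_sx$ is the unique minimizer of $f+\frac1{2s}d(x,\cdot)^2$.

\begin{thm}\label{thm:flow}
The maps $S_t$, $t\ge0$, form a semigroup of nonexpansive maps with continuous trajectories, and
\begin{equation}\label{eq:evi}
 d(S_tx,y)^2\le d(x,y)^2+2t\bigl(f(y)-f(S_tx)\bigr),\qquad x,y\in\hs.
\end{equation}
\end{thm}
\begin{proof} See \cite{mayer} or \cite[Section 5.1]{bacak}.\end{proof}

We write $D^+$ for the upper right Dini derivative and $s^+:=\max(s,0)$. If $\phi,\psi$ are continuous on $[a,b]$ and $D^+\phi\le\psi$ on $[a,b)$, then $\phi(b)-\phi(a)\le\int_a^b\psi$. When $\phi\ge0$ and the differential inequality is known only where $\phi>0$, we apply this on the intervals where $\phi$ is positive. To bound $D^+$ of a maximum of finitely many continuous functions at a point, it suffices to bound $D^+$ of those which attain the maximum there. We also need the weak majorization inequality.

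\begin{thm}\label{thm:major}
Let $0\le\rho_1\le\dots\le\rho_m$ and $0\le\sigma_1\le\dots\le\sigma_m$ satisfy $\sum_{k\le j}\rho_k\ge\sum_{k\le j}\sigma_k$ for all $j\le m$. Then $\sum_k g(\rho_k)\ge\sum_k g(\sigma_k)$ for every continuous, concave, nondecreasing function $g$ on $[0,\infty)$.
\end{thm}
\begin{proof} See \cite[Proposition 4.B.2]{moa}.\end{proof}

The product $\hs^n$ with the metric $d(x,y):=(\sum_j d(x_j,y_j)^2)^{1/2}$ is again a Hadamard space. For $x\in\hs^n$ and $I\subset\{1,\dots,n\}$ we put $\{x\}:=\{x_1,\dots,x_n\}$ and
\begin{equation*}
 \diam_I x:=\max_{i,j\in I}d(x_i,x_j),\qquad G_I(x):=\inf_{p\in\hs}\sum_{j\in I}d(p,x_j).
\end{equation*}

\section{The asymptotically optimal Lipschitz constant}
From now on $S_t$ denotes the gradient flow semigroup on $\hs^n$ of the function
\begin{equation*}
 F(x):=\sum_{1\le i<j\le n}d(x_i,x_j),
\end{equation*}
which is convex and Lipschitz \cite[Lemma 3.1]{bk}. Since $F$ is symmetric, $S_t$ commutes with permutations of the coordinates. In particular, two coordinates that have met stay together. Let $T(x)$ be the first time $t\ge0$ at which $S_tx$ has two equal coordinates.

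We say that a continuous curve $\gamma$ in $\hs$ is \emph{attracted} at time $t$ by finitely many points $z_k$ with weights $\mu_k\ge0$ if
\begin{equation}\label{eq:attr}
 D^+\tfrac12 d(\gamma,p)^2(t)\le\sum_{k\colon z_k\ne\gamma(t)}\mu_k\bigl(d(p,z_k)-d(\gamma(t),z_k)\bigr)\qquad\text{for all }p\in\hs.
\end{equation}
For example, by \eqref{eq:evi} this holds at time $0$ for the gradient flow trajectory of $\sum_{z_k\ne\gamma(0)}\mu_kd(\cdot,z_k)$ that starts at $\gamma(0)$.

\begin{lem}\label{lem:attr}
\textup{(i)} Let $x(t):=S_tx$. Each curve $x_i$ is attracted at each time $t$ by $x_1(t),\dots,x_n(t)$ with unit weights, and
\begin{equation}\label{eq:speed}
 d(x_i(s),x_i(t))\le(n-1)|s-t|.
\end{equation}
\textup{(ii)} Let $\gamma$ be attracted at time $t$ by $z_k$ with weights $\mu_k$, and $\gamma'$ by $z'_l$ with weights $\mu'_l$. If $p:=\gamma(t)$ differs from $q:=\gamma'(t)$, then
\begin{equation}\label{eq:pair}
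 D^+d(\gamma,\gamma')(t)\le-\sum_k\mu_k\,c(p;q,z_k)-\sum_l\mu'_l\,c(q;p,z'_l).
\end{equation}
\end{lem}
\begin{proof}
(i) Let $K:=\{k\colon x_k(t)=x_i(t)\}$, and let $y$ be $x(t)$ with the coordinates in $K$ replaced by $p$. These coordinates of the flow stay together, so \eqref{eq:evi} gives
\begin{equation*}
 |K|\,d(x_i(t+h),p)^2\le|K|\,d(x_i(t),p)^2+2h\bigl(F(y)-F(x(t+h))\bigr).
\end{equation*}
Since $F(y)-F(x(t))=|K|\sum_{k\notin K}\bigl(d(p,x_k(t))-d(x_i(t),x_k(t))\bigr)$, we get \eqref{eq:attr} as $h\to0$. Hence $D^+d(x_i,p)\le n-1$ wherever $x_i\ne p$. Taking $p=x_i(s)$ with $s<t$ yields \eqref{eq:speed}.

(ii) Let $p_\eta,q_\eta\in[p,q]$ be at a small distance $\eta>0$ from $p$ and $q$, respectively. Then $d(\gamma,\gamma')\le d(\gamma,p_\eta)+d(p_\eta,q_\eta)+d(q_\eta,\gamma')$, with equality at time $t$. By \eqref{eq:attr},
\begin{equation*}
 D^+d(\gamma,p_\eta)(t)\le\sum_{k\colon z_k\ne p}\mu_k\frac{d(p_\eta,z_k)-d(p,z_k)}{\eta},
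\end{equation*}
and \eqref{eq:cat} gives $d(p_\eta,z_k)^2\le d(p,z_k)^2-2\eta\,d(p,z_k)\,c(p;q,z_k)+\eta^2$. Argue in the same way for $\gamma'$ and let $\eta\to0$.
\end{proof}

The next lemma says that concentration forces an early collision.

\begin{lem}\label{lem:coll}
Let $x\in\hs^n$ and $I\subset\{1,\dots,n\}$, and put $m:=|I|$.

\textup{(i)} If $m\ge2$, then $\diam_IS_tx\le(\diam_Ix-mt)^+$. Hence $T(x)\le\diam_Ix/m$.

\textup{(ii)} If $m\ge3$, then $T(x)\le G_I(x)/\binom{m-1}2$.
\end{lem}
\begin{proof}
Write $x(t):=S_tx$.

(i) Suppose that $\diam_Ix(t)>0$, and apply \eqref{eq:pair} to a pair that realizes this diameter. Every index in $I$ contributes at most $-1$ by \eqref{eq:cos1}, and every other index contributes at most $0$ by \eqref{eq:cos0}. So $D^+\diam_Ix(t)\le-m$.

(ii) Fix $0\le t_1<T(x)$. Let $\eta>0$ be so small that the coordinates of $x(t)$ are more than $2\eta$ apart for all $t\in[0,t_1]$, and consider the continuous function
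\begin{equation*}
 \phi(t):=\min_{p\in\hs}\sum_{j\in I}\max\bigl(d(p,x_j(t)),\eta\bigr).
\end{equation*}
Fix $t<t_1$ and a minimizer $p$, and put $z_k:=x_k(t)$. Choose $i\in I$ with $z_i$ nearest to $p$, and let $J:=I\setminus\{i\}$. Then $d(p,z_j)>\eta$ for $j\in J$. Put $\mu_k:=\frac12$ for $k\in J$ and $\mu_k:=1$ for $k\notin J$. Let $\gamma$ be a curve with $\gamma(t)=p$ that is attracted at time $t$ by $z_1,\dots,z_n$ with these weights. If $z_j\ne p$, then \eqref{eq:pair}, with \eqref{eq:cos0} applied to the terms $k\notin J$, gives
\begin{equation*}
 D^+d(\gamma,x_j)(t)\le-\sum_{k\in J}\Bigl(\tfrac12c(p;z_j,z_k)+c(z_j;p,z_k)\Bigr).
\end{equation*}
Sum this over $j\in J$. Each term with $k=j$ contributes $-\frac12$. By \eqref{eq:cos3}, the terms $(j,k)$ and $(k,j)$ with $j\ne k$ together contribute at most $-1$. The total is therefore at most $-\frac{m-1}2-\binom{m-1}2$.

For $j=i$, each bracket above is at least $-\frac12$ by \eqref{eq:cos0}. Thus $D^+\max(d(\gamma,x_i),\eta)(t)\le\frac{m-1}2$, and this also holds if $z_i=p$, when the left side vanishes. Using $\gamma$ as a competitor in the definition of $\phi$, we obtain $D^+\phi(t)\le-\binom{m-1}2$. Consequently $\binom{m-1}2t_1\le\phi(0)\le G_I(x)+m\eta$. Let $\eta\to0$ and then $t_1\to T(x)$.
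\end{proof}

To compare two flows we need a four-point inequality. It involves the concave increasing function
\begin{equation*}
 g(\rho):=\sqrt{\frac{2\rho}{1+2\rho}},\qquad\rho\ge0.
\end{equation*}

\begin{lem}\label{lem:four}
Let $p,q,z,z'\in\hs$ satisfy $p\ne q$ and $d(z,z')\le d(p,q)$. Put $a:=c(p;q,z)$ and $b:=c(q;p,z')$. Then $a<0$ implies $b>0$, and in all cases
\begin{equation}\label{eq:four}
 -2a-b\le2-g\Bigl(\frac{d(p,z)}{d(p,q)}\Bigr).
\end{equation}
\end{lem}
\begin{proof}
If $a\ge0$, the left side of \eqref{eq:four} is at most $1$ and we are done. Let $a<0$. Then $z\ne p$ and $d(q,z)>d(p,q)$, so $z'\ne q$. Apply Theorem~\ref{thm:four} to the quadrilateral $p,z,z',q$. Longer diagonals can only decrease $a$ and $b$, so we may assume that the four points lie in $\rls^2$. We may also assume that $e:=p-q$ is a unit vector.

Write $z=p+\rho v$ and $z'=q+\rho'v'$ with unit vectors $v,v'$ and $\rho,\rho'>0$. Then $\langle v,e\rangle=\alpha:=-a>0$, $\langle v',e\rangle=b$, and $\|e+\rho v-\rho'v'\|\le1$. The component of this vector along $e$ is $1+\rho\alpha-\rho'b$, which shows that $b>0$. Taking instead its component along a unit vector $\nu\perp v'$ with $\langle\nu,e\rangle=\sqrt{1-b^2}$, we get
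\begin{equation}\label{eq:planar}
 (1+\rho\alpha)\sqrt{1-b^2}\le1+\rho b\sqrt{1-\alpha^2}.
\end{equation}

Put $t:=1-\alpha$ and $g:=g(\rho)$. Inequality \eqref{eq:four} states that $b+2t\ge g$. Suppose that $b+2t<g$. Then
\begin{equation*}
 1-b^2=1-g^2+(g-b)(g+b)>\frac1{1+2\rho}+2t(g+b),
\end{equation*}
and $b<1-2t\le\alpha^2$. For $N:=1+2\rho+\rho^2b$ we thus have $(1+\rho\alpha)^2\ge N-2\rho t$, and also $Ng\ge(1+2\rho)g^2\ge\rho$. Therefore
\begin{equation*}
 (1+\rho\alpha)^2(1-b^2)\ge N(1-b^2)-2\rho t>N\Bigl(\frac1{1+2\rho}+2tb\Bigr)\ge\bigl(1+\rho b\sqrt{2t}\bigr)^2,
\end{equation*}
the last step being the Cauchy--Schwarz inequality. Since $2t\ge1-\alpha^2$, this contradicts \eqref{eq:planar}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every Hadamard space $\hs$ and every integer $n\ge2$ there is a retraction $r\colon\hs(n)\to\hs(n-1)$ with Lipschitz constant at most
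\begin{equation*}
 \min\bigl(2n-1,\ n+\sqrt n+5\bigr).
\end{equation*}
\end{thm}
\begin{proof}
The proof has five steps.

\textbf{Step 1.} We define the retraction. Put $M:=\lceil\sqrt n\,\rceil+2$, and for $x\in\hs^n$ let
\begin{equation*}
 \tau_1(x):=\min_{|I|\ge2}\frac{\diam_Ix}{|I|},\qquad
 \tau_2(x):=\inf_{s\ge0,\ |I|>M}\biggl(s+\frac{G_I(S_sx)}{\binom{|I|-1}2}\biggr),
\end{equation*}
where $\inf\emptyset=\infty$. Set $\tau:=\min(\tau_1,\tau_2)$. Lemma~\ref{lem:coll} and the inequality $T(x)\le s+T(S_sx)$ show that $\tau(x)\ge T(x)$. Moreover, $\tau$ is invariant under permutations and vanishes when two coordinates agree. Hence
\begin{equation*}
 r(\{x\}):=\{S_{\tau(x)}x\}
\end{equation*}
is a well-defined retraction of $\hs(n)$ onto $\hs(n-1)$.

We claim that
\begin{equation}\label{eq:taulip}
 |\tau(x)-\tau(y)|\le\max_jd(x_j,y_j).
\end{equation}
This is clear for $\tau_1$. If $m=|I|>M$, the Cauchy--Schwarz inequality and the nonexpansiveness of $S_s$ give
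\begin{equation*}
 |G_I(S_sx)-G_I(S_sy)|\le\sqrt m\,d(x,y)\le\sqrt{mn}\,\max_jd(x_j,y_j).
\end{equation*}
As $m\ge\sqrt n+3>4$, we have $\binom{m-1}2\ge\frac m2(m-3)\ge\sqrt{mn}$, and \eqref{eq:taulip} follows.

\textbf{Step 2.} Let $A=\{x\}$ and $B=\{y\}$ be distinct elements of $\hs(n)$, where $x,y\in\hs^n$. Multiplying the metric by a constant multiplies $\tau$ and the time parameter by that constant and leaves $r$ unchanged. So we may assume that $\hm(A,B)=1$. We may also assume that $w:=\tau(x)$ is at least $w':=\tau(y)$.

Take two copies of $\{1,\dots,n\}$ and join $k$ in the first to $l$ in the second whenever $d(x_k,y_l)\le1$. This bipartite graph has no isolated vertices. Let $E$ be a minimal set of its edges that covers all vertices; such relations are also used in \cite{kov26}. Every edge of $E$ has an endpoint of degree one, so the components of $E$ are \emph{stars}. We write a star as a pair $(K,L)$ of nonempty index sets, at least one of them a singleton; its edge set is $K\times L$. For $u\in[0,1]$ put
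\begin{equation*}
 x(u):=S_{wu}x,\qquad y(u):=S_{w'u}y,\qquad H(u):=\max_{(k,l)\in E}d(x_k(u),y_l(u)).
\end{equation*}
Then $H(0)\le1$ and $\hm(r(A),r(B))\le H(1)$, so our task is to bound $H(1)$.

If every star is a single edge, renumber $y$ so that $d(x_j,y_j)\le1$ for all $j$. By \eqref{eq:speed} and \eqref{eq:taulip},
\begin{equation*}
 H(1)\le d(S_{w'}x,S_{w'}y)+(n-1)(w-w')\le\sqrt n+n-1,
\end{equation*}
which is good enough.

Assume from now on that some star has more than one edge. Since $\sum|K|=\sum|L|=n$, there is a star with $|K|\ge2$ and a star with $|L|\ge2$. Every star has $\diam_Kx\le2$ and $\diam_Ly\le2$. As $\tau\le\tau_1$, it follows that
\begin{equation}\label{eq:stars}
 w'\le w\le1,\qquad\text{and}\qquad w|K|\le2,\quad w'|L|\le2\quad\text{for every star}.
\end{equation}
In particular $H(1)\le2n-1$ by \eqref{eq:speed}. It remains to show that $H(1)\le n+\sqrt n+5$.

Put $\lambda:=w'/2\in[0,\frac12]$ and $W:=n/(1-\frac\lambda2)$. Every star satisfies
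\begin{equation}\label{eq:budget}
 \bigl(1-\tfrac\lambda2\bigr)\max\bigl(w|K|,w'|L|\bigr)\le(1-\lambda)|K|+\lambda|L|.
\end{equation}
Indeed, the right side is at least $1$, and it is at least $2-\lambda$ when $|K|\ge2$. By \eqref{eq:stars} this takes care of $w|K|$. For $w'|L|$ we have
\begin{equation*}
 \bigl(1-\tfrac\lambda2\bigr)w'|L|=\lambda|L|+(1-\lambda)\tfrac12w'|L|\le\lambda|L|+1-\lambda.
\end{equation*}
Summing \eqref{eq:budget} over the stars gives
\begin{equation}\label{eq:W}
 \sum_{(K,L)}\max\bigl(w|K|,w'|L|\bigr)\le W.
\end{equation}

\textbf{Step 3.} Fix $u<1$ with $H:=H(u)>0$, and an edge $(i,j)\in E$ that realizes the maximum. Put $p:=x_i(u)$, $q:=y_j(u)$, and
\begin{equation*}
 a_k:=c(p;q,x_k(u)),\quad b_l:=c(q;p,y_l(u)),\quad\rho_k:=d(p,x_k(u)),\quad\rho'_l:=d(q,y_l(u)).
\end{equation*}
By Lemma~\ref{lem:attr},
\begin{equation}\label{eq:rate0}
 D^+d(x_i,y_j)(u)\le\sum_{(K,L)}\Bigl(-w\sum_{k\in K}a_k-w'\sum_{l\in L}b_l\Bigr).
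\end{equation}
By maximality, Lemma~\ref{lem:four} applies to $p,q,x_k(u),y_l(u)$ for every $(k,l)\in E$, and it also applies with the two sides interchanged. So in each star either all $b_l\ge0$ or all $a_k\ge0$.

Suppose that all $b_l\ge0$, and fix $l\in L$. Since $\lambda w|K|\le2\lambda\le\min(w,w')$, the contribution of this star to \eqref{eq:rate0} is at most $w\sum_{k\in K}(-a_k-\lambda b_l)$. By \eqref{eq:four},
\begin{equation*}
 -a_k-\lambda b_l=(1-2\lambda)(-a_k)+\lambda(-2a_k-b_l)\le1-\lambda g(\rho_k/H).
\end{equation*}
If all $a_k\ge0$, the same argument bounds the contribution by $w'\sum_{l\in L}(1-\lambda g(\rho'_l/H))$. We thus select one side of each star, and obtain index sets $I,J$ such that
\begin{equation}\label{eq:rate1}
 D^+d(x_i,y_j)(u)\le V-\lambda w\sum_{k\in I}g(\rho_k/H)-\lambda w'\sum_{l\in J}g(\rho'_l/H),
\end{equation}
where $V:=w|I|+w'|J|\le W$ by \eqref{eq:W}. In particular $D^+H\le W$ wherever $H>0$, and so
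\begin{equation}\label{eq:crude}
 H(u)\le1+Wu,\qquad u\in[0,1].
\end{equation}

\textbf{Step 4.} We now use $\tau_2$ to bound the sums in \eqref{eq:rate1} from below. Let $I'\subset I$ have $m>M$ elements. Taking $s=wu$ in the definition of $\tau_2(x)\ge w$, we get
\begin{equation*}
 \sum_{k\in I'}\rho_k\ge G_{I'}(x(u))\ge\binom{m-1}2w(1-u)\ge\sum_{k=1}^m(k-M)^+w(1-u).
\end{equation*}
For $m\le M$ the last sum is zero, so the inequality between the two ends holds for all $I'\subset I$. Define
\begin{equation*}
 \Phi_u(v):=\int_0^vg\Bigl(\frac{s(1-u)}{1+Wu}\Bigr)\,ds,\qquad v\ge0.
\end{equation*}
This function is convex, nondecreasing and $1$-Lipschitz. By \eqref{eq:crude} and Theorem~\ref{thm:major},
\begin{equation*}
 w\sum_{k\in I}g\Bigl(\frac{\rho_k}H\Bigr)\ge w\sum_{k=1}^{|I|}g\Bigl(\frac{(k-M)^+w(1-u)}{1+Wu}\Bigr)\ge\Phi_u\bigl(w(|I|-M)^+\bigr)\ge\Phi_u(w|I|)-M.
\end{equation*}
In the same way, $w'\sum_{l\in J}g(\rho'_l/H)\ge\Phi_u(w'|J|)-M$. By the convexity of $\Phi_u$, the right side of \eqref{eq:rate1} is then at most $V-2\lambda\Phi_u(V/2)+M$, which increases with $V$. Hence, wherever $H(u)>0$,
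\begin{equation}\label{eq:rate2}
 D^+H(u)\le W+M-2\lambda\Phi_u(W/2)=W+M-\lambda W\int_0^1g\Bigl(\frac{s(1-u)}{2(u+\eta)}\Bigr)\,ds,
\end{equation}
where $\eta:=1/W$. Note that the right side is positive and continuous in $u$.

\textbf{Step 5.} It remains to integrate \eqref{eq:rate2}. We first show that
\begin{equation}\label{eq:half}
 \int_0^1\!\int_0^1g\Bigl(\frac{s(1-v)}{2v}\Bigr)\,ds\,dv\ge\frac12.
\end{equation}
For $\theta\in(0,1)$ put $\kappa:=\theta^2/(1-\theta^2)$. The integrand is at most $\theta$ exactly when $v\ge s/(s+\kappa)$. This part of the unit square has area
\begin{equation*}
 \int_0^1\frac{\kappa}{s+\kappa}\,ds\le\biggl(\int_0^1\frac{\kappa^2}{(s+\kappa)^2}\,ds\biggr)^{1/2}=\sqrt{\frac\kappa{1+\kappa}}=\theta.
\end{equation*}
So the double integral is at least $\int_0^1(1-\theta)\,d\theta$, which proves \eqref{eq:half}.

Substituting $v=(u+\eta)/(1+\eta)$ and using $g\le1$, we deduce that
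\begin{equation*}
 \int_0^1\!\int_0^1g\Bigl(\frac{s(1-u)}{2(u+\eta)}\Bigr)\,ds\,du\ge(1+\eta)\Bigl(\frac12-\frac\eta{1+\eta}\Bigr)=\frac{1-\eta}2.
\end{equation*}
Therefore
\begin{equation*}
 H(1)\le1+M+W\Bigl(1-\frac\lambda2\Bigr)+\frac\lambda2\le n+M+\frac54<n+\sqrt n+5,
\end{equation*}
as required.
\end{proof}

\section{The lower bound and other spaces}
The following theorem raises by $2$ the lower bounds $n-2$ (for even $n$) and $n-3$ (for odd $n$) of \cite{ak}. The topological argument and the reduction from odd to even $n$ come from that paper; only the final estimate is new.

\begin{thm}\label{thm:lower}
Let $X$ be a metric space that contains a nondegenerate geodesic segment, and let $n\ge4$. Then $\Lambda_n(X)\ge n$ if $n$ is even, and $\Lambda_n(X)\ge n-1$ if $n$ is odd.
\end{thm}
\begin{proof}
Let $m\ge4$ be even, and let $r\colon[-1,2](m)\to\rls(m-1)$ be an $L$-Lipschitz map that fixes every set with at most $m-1$ points. We claim that $L\ge m$.

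Let $P_j$ be the space of sets $A\in[0,1](j)$ that contain $0$ and $1$. By \cite[Theorem 3.4]{ams}, $P_m$ is contractible and $P_{m-1}$ is homotopy equivalent to the sphere of dimension $m-3$. So $P_{m-1}$ is not a retract of $P_m$. It follows that $r(A)$ is a singleton $\{p\}$ for some $A\in P_m$, since otherwise we could rescale each $r(A)$ affinely to have extreme points $0$ and $1$ and get a retraction.

This set $A$ has $m$ points. Let $h_1,\dots,h_{m-1}$ be its consecutive gaps. For $i\le m-2$, replace the two ends of the $i$th gap by their midpoint, and replace the point $1$ by $1+h_i/2$. The new set is within $h_i/2$ of $A$ and is fixed by $r$. Hence $(L-1)h_i\ge2(1-p)$ for $i\le m-2$, and symmetrically $(L-1)h_i\ge2p$ for $i\ge2$. Thus $(L-1)h_i\ge1$ for $2\le i\le m-2$, and $(L-1)(h_1+h_{m-1})\ge2$. Since $\sum h_i=1$, adding these inequalities gives $L-1\ge m-1$. This proves the claim.

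Now suppose that there is an $L$-Lipschitz retraction $X(n)\to X(n-1)$, and put $R:=10L$. After rescaling the metric, $X$ contains a copy of $[-1,R]$, and $z\mapsto\min(d(z,-1)-1,R)$ is a $1$-Lipschitz retraction of $X$ onto it. So there is an $L$-Lipschitz retraction $r\colon[-1,R](n)\to[-1,R](n-1)$. For even $n$, the claim gives $L\ge n$.

Let $n$ be odd and $A\in[-1,2](n-1)$. The set $r(A\cup\{R\})$ is within $2L$ of $\{0,R\}$, so it splits into two nonempty parts at distance at least $6L$ from each other. Let $r'(A)$ be the part near $0$; it has at most $n-2$ points. The map $r'$ fixes all sets with at most $n-2$ points, and it is $L$-Lipschitz because its domain has diameter $3$. The claim with $m=n-1$ gives $L\ge n-1$.
\end{proof}

A metric space is \emph{injective} if it is a $1$-Lipschitz retract of every metric space that contains it. Examples are the spaces $\ell^\infty(\Omega)$ and complete $\rls$-trees \cite{kirk}. For these the error term disappears. As in \cite{kov26}, we work coordinatewise in $\ell^\infty(\Omega)$.

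\begin{thm}\label{thm:inj}
Every injective space $X$ satisfies $\Lambda_n(X)\le n$. If $X$ has more than one point and $n\ge4$ is even, then $\Lambda_n(X)=n$.
\end{thm}
\begin{proof}
Injective spaces are geodesic, so the second statement follows from the first and Theorem~\ref{thm:lower}. Since $X$ is a $1$-Lipschitz retract of some $\ell^\infty(\Omega)$, we may assume that $X=\ell^\infty(\Omega)$.

For $x\in X^n$, define $\tau_1(x)$ as in Step~1 of the proof of Theorem~\ref{thm:main}. Let $r(\{x\})$ be obtained by running the flow on $\rls^n$ for time $\tau_1(x)$, starting from $(x_1(\omega),\dots,x_n(\omega))$, for each $\omega\in\Omega$. The resulting points lie in $X$ by \eqref{eq:speed}. By Lemma~\ref{lem:coll}(i), those indexed by a set $I$ that realizes $\tau_1(x)$ coincide. So $r$ is a retraction onto $X(n-1)$.

Given two sets at Hausdorff distance $1$, choose $E$, $w$ and $w'$ as in Step~2, with $\tau_1$ in place of $\tau$. Fix $\omega$ and define $H$ by means of the $\omega$th coordinates. It suffices to show that $D^+H\le n-1$ wherever $H>0$.

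On the real line, the numbers $a_k,b_l$ in \eqref{eq:rate0} lie in $\{-1,0,1\}$. By Lemma~\ref{lem:four}, if one of them equals $-1$, then all those on the other side of the same star equal $1$. Each star therefore contributes at most $\bigl|w|K|-w'|L|\bigr|$. The star that contains $(i,j)$ contributes at most $0$, because $a_i=b_j=0$.

If all stars are single edges, the total is at most $(n-1)(w-w')\le n-1$. Otherwise \eqref{eq:stars} and \eqref{eq:budget} hold, since they used only $\tau_1$. They give
\begin{equation*}
 \bigl|w|K|-w'|L|\bigr|\le\max\bigl(w|K|,w'|L|\bigr)-2\lambda\le(1-\lambda)|K|+\lambda|L|.
\end{equation*}
The numbers on the right are at least $1$ and add up to $n$. One star is omitted, so the total is again at most $n-1$.
\end{proof}

Let $W_1$ be the $1$-Wasserstein distance and $[z]$ the Dirac measure at $z$. A \emph{contracting barycenter map} on $X$ assigns to every finitely supported probability measure $\mu$ a point $\beta(\mu)\in X$, so that $\beta([z])=z$ and $d(\beta(\mu),\beta(\nu))\le W_1(\mu,\nu)$. Normed spaces and complete Busemann spaces have such maps; see \cite{kov26}. The shortest-path distance and the use of barycenters in the next proof are taken from \cite{kov26}. What removes the logarithm is the observation that a shortest path inside a ball with $N$ points has fewer than $N$ edges.

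\begin{thm}\label{thm:bar}
If $X$ has a contracting barycenter map, then $\Lambda_n(X)\le24n+1$.
\end{thm}
\begin{proof}
Fix an index $i$. Given edge lengths $\ell=(\ell_{jk})\ge0$ on the complete graph with vertices $1,\dots,n$, let $\rho_j$ be the shortest-path distance from $i$ to $j$. Let $U(s)\in\rls^n$ be the uniform probability vector on $\{j\colon\rho_j\le s\}$. For $R>0$ put
\begin{equation*}
 P^i(\ell,R):=\frac1R\int_0^RU(s)\,ds.
\end{equation*}
This vector is continuous in $\ell$. We claim that, for $0<R'\le R$,
\begin{equation}\label{eq:P}
 \|P^i(\ell,R)-P^i(\ell',R')\|_1\le\frac{2n\|\ell-\ell'\|_\infty+2(R-R')}R.
\end{equation}
Changing $R$ to $R'$ with $\ell'$ fixed costs at most $2(R-R')/R$. So it suffices to treat $R'=R$.

Interpolate linearly between $\ell$ and $\ell'$ over the parameter interval $[0,1]$. Up to finitely many points, $[0,1]$ splits into open intervals on which all $\rho_j$ are affine and their order, including ties, is constant. On such an interval, let $0=v_0<v_1<\dots$ be the distinct values of the $\rho_j$. Let $N_a$ be the number of indices $j$ with $\rho_j\le v_a$, and put $U_a:=U(v_a)$. Then
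\begin{equation*}
 R\,P^i=R\,U_0+\sum_{a\ge1}(R-v_a)^+(U_a-U_{a-1}),\qquad\|U_a-U_{a-1}\|_1=\frac{2(N_a-N_{a-1})}{N_a}.
\end{equation*}
A simple shortest path of length $v_a$ has fewer than $N_a$ edges. Its length is an affine function of the parameter that touches $v_a$ from above, so the slope of $v_a$ is at most $N_a\|\ell-\ell'\|_\infty$ in absolute value. Summing over $a$ proves \eqref{eq:P}.

For $x\in X^n$ let $\delta(x):=\min_{j\ne k}d(x_j,x_k)$. If $\delta(x)=0$, put $r(\{x\}):=\{x\}$. Otherwise take $\ell_{jk}:=d(x_j,x_k)-\delta(x)$ and $R:=n\delta(x)$, and define
\begin{equation*}
 \mu_i(x):=\sum_jP^i_j(\ell,R)\,[x_j],\qquad r(\{x\}):=\{\beta(\mu_i(x))\colon1\le i\le n\}.
\end{equation*}
The two indices of a closest pair have path distance zero and so give the same measure. Hence $r$ is a retraction onto $X(n-1)$. Since $d(x_i,x_j)\le\rho_j+(n-1)\delta(x)$, the measure $\mu_i(x)$ is supported within $2n\delta(x)$ of $x_i$. In particular $\hm(r(\{x\}),\{x\})\le2n\delta(x)$.

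Let $\varepsilon:=\hm(\{x\},\{y\})$ and assume that $\delta:=\delta(x)\ge\delta(y)$. If $\delta\le2\varepsilon$, the triangle inequality gives $\hm(r(\{x\}),r(\{y\}))\le(8n+1)\varepsilon$. If $\delta>2\varepsilon$, we can renumber $y$ so that $d(x_j,y_j)\le\varepsilon$ for all $j$. Then $\delta(y)\ge\delta-2\varepsilon>0$, and the edge lengths for $x$ and $y$ differ by at most $4\varepsilon$. By \eqref{eq:P}, the weight vectors of $\mu_i(x)$ and $\mu_i(y)$ differ by at most $12\varepsilon/\delta$ in the $\ell^1$-norm. Transport their common mass from $x_j$ to $y_j$. The remaining mass is at most $6\varepsilon/\delta$, and it can be transported over distances at most $4n\delta+\varepsilon$. Hence $W_1(\mu_i(x),\mu_i(y))\le(24n+1)\varepsilon$ for every $i$, and the theorem follows.
\end{proof}

\begin{rem}[Open questions]
For a general Hadamard space we have located $\Lambda_n(\hs)$ only within an interval of length $\sqrt n+6$. Is $\Lambda_n(\hs)=n+O(1)$, at least for Hilbert spaces? Does $\Lambda_n(X)/n$ tend to $1$ in every nonzero normed space? Theorems~\ref{thm:lower} and~\ref{thm:bar} give only the order of growth there. For odd $n\ge5$ we know that $n-1\le\Lambda_n(\rls)\le n$; what is the exact value?
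\end{rem}

\end{document}
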